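\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{sit}[equation]{}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\qq}{\sim_{\Q}}

\title[Rigidity of del Pezzo cones]{A short proof of the rigidity of
del Pezzo cones of degrees one and two}
\author{Claude}
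\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kishimoto, Prokhorov and Zaidenberg proved that unipotent groups act
trivially on the pluri-anticanonical cones over a del Pezzo surface of
degree $d\le 2$. We give a short proof which treats both degrees at
once. The Geiser or Bertini involution reduces the problem to an
anticanonical $\Q$-divisor with coefficients at most $1/2$, and such a
divisor is log canonical by Nadel vanishing and a dimension count.
\end{abstract}

\subjclass[2020]{Primary 14R20, 14J45; Secondary 14J26, 14F18}
\keywords{affine cone, del Pezzo surface, additive group, multiplier ideal}
\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed and has
characteristic $0$. Let $Y$ be a del Pezzo surface, that is, a smooth
projective surface with $-K_Y$ ample, and let $d=K_Y^2$ be its degree.
The \emph{del Pezzo cones} over $Y$ are the affine threefolds
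\[
X_r=\Spec\bigoplus_{\nu\ge 0}H^0(Y,-\nu rK_Y),\qquad r\ge 1.
\]
For $d\ge 4$ they carry non-trivial $\G_a$-actions
\cite[Theorem 3.19]{KPZ1}. This note gives a new proof of the following
result of Kishimoto, Prokhorov and Zaidenberg
\cite[Theorem 1.1]{KPZ3}.

\begin{thm}\label{mainthm}
If $d\le 2$ and $r\ge 1$, then every action of a unipotent algebraic
group on $X_r$ is trivial.
\end{thm}

Cheltsov, Park and Won \cite{CPW} gave a second proof and extended the
theorem to $d=3$; see also the survey \cite{CPPZ}. Both proofs start from
a cylinder in $Y$, which provides a divisor $D\qq -K_Y$ such that
$(Y,D)$ is not log canonical at some point $P$. Both then examine the
anticanonical curves through $P$, in the manner of \cite{Ch}. The two
degrees are handled separately. For $d=2$ one distinguishes whether $P$
lies on the ramification curve, blows up $P$, distinguishes whether a
certain anticanonical curve is reducible, and applies inversion of
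adjunction on the blowup.

We keep the starting point and dispense with all of this analysis. The
new observation is that $D$ can be chosen with \emph{all coefficients at
most $1/2$}. Essentially, it suffices to remove from $D$ its common part
with its image under the Geiser or Bertini involution, and to rescale.
For a suitable $\lambda<2$ the multiplier ideal of $\lambda D$ then
defines a finite scheme. This scheme has length at least $4$ because
$(Y,D)$ is not log canonical, and length at most $h^0(-K_Y)\le 3$ by
Nadel vanishing. This way of using the vanishing theorem is known; see
in particular Zhuang \cite[\S 3]{Zh}. Remark \ref{credits} gives the
origin of each step.

Section \ref{sec-criterion} recalls how a group action produces a
cylinder. Sections \ref{sec-prelim} and \ref{sec-cylinders} contain two
lemmas each, and Section \ref{sec-proof} puts them together. We use only
textbook results, the deepest being Nadel's theorem on a smooth surface.

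\section{Criterion}\label{sec-criterion}

By a \emph{cylinder} in $Y$ we mean an open subset $U\cong Z\times\A^1$,
where $Z$ is an affine curve. As $Y$ is smooth and rational, so is $Z$.
Hence $Z$ is an open subset of $\A^1$, and $\Pic(U)=0$. The cylinder is
\emph{$(-K_Y)$-polar} if $U=Y\setminus\supp(D)$ for an effective
$\Q$-divisor $D\qq -K_Y$.

We need one implication of the criterion in \cite[Corollary 3.2]{KPZ2}.
It is quoted in both \cite{KPZ3} and \cite{CPW}; we add a proof for
completeness. The facts on locally nilpotent derivations used in it can
be found in \cite[Chapter 1]{Fr}.

\begin{thm}\label{crit}
If a unipotent group acts non-trivially on $X_r$, then $Y$ contains a
$(-K_Y)$-polar cylinder.
\end{thm}

\begin{proof}
Some subgroup $\G_a$ acts non-trivially, so the graded ring
$A=\cO(X_r)$ has a non-zero locally nilpotent derivation. Its top
homogeneous component $\partial$ is again locally nilpotent. The kernel
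$B$ of $\partial$ is a graded subalgebra of transcendence degree $2$.
Let $m>0$ be the greatest common divisor of the degrees occurring in
$B$, and pick non-zero homogeneous $b_1,\dots,b_l\in B$ whose degrees
have greatest common divisor $m$.

Choose a homogeneous $g\in A$ with $0\ne h:=\partial g\in B$.
Multiplying $g$ by $b_1\cdots b_l$, we may assume that $\deg h>0$ and
that $B_h$ contains a homogeneous unit $b$ of degree $m$. Then
$B_h=C[b^{\pm1}]$ with $C=(B_h)_0$. Since $s=g/h$ satisfies
$\partial s=1$, the slice theorem shows that $A_h$ is the polynomial
ring $B_h[s]=C[b^{\pm1},s]$. The monomials $b^is^j$, $j\ge0$, of degree
$0$ are the powers of a single one, say $t$. As $Y=\Proj A$, we get
\[
Y\setminus\supp(\divi h)=\Spec\,(A_h)_0=\Spec C[t]=\Spec C\times\A^1 .
\]
Finally, $\divi h$ is linearly equivalent to a positive multiple of
$-K_Y$.
\end{proof}

\section{Preliminaries on del Pezzo surfaces}\label{sec-prelim}

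In the rest of the paper $d\le 2$.

\begin{sit}\label{facts}
The following facts are classical, see \cite[Chapter 8]{Do}. We have
$h^0(Y,-K_Y)=d+1$, and $\Pic(Y)$ has rank $10-d$. For $d=2$ the system
$|-K_Y|$ makes $Y$ a double plane branched along a smooth quartic. For
$d=1$ the system $|-2K_Y|$ makes $Y$ a double cover of a quadric cone,
branched at the vertex and along a smooth section by a cubic. Let $\tau$
be the covering involution. Then:
\begin{enumerate}
\item[(i)] $\tau$ fixes pointwise an irreducible curve
$F\qq -(4-d)K_Y$, the ramification curve;
\item[(ii)] every $\tau$-invariant $\Q$-divisor is $\Q$-linearly
equivalent to a rational multiple of $-K_Y$, since the divisor class
group of $Y/\tau$ has rank $1$.
\end{enumerate}
\end{sit}

\begin{lem}\label{half}
Let $D\qq -K_Y$ be an effective $\Q$-divisor having no common component
with $\tau(D)$. Then all coefficients of $D$ are at most $1/2$.
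\end{lem}

\begin{proof}
Let $\Delta$ be a component of $D$, with coefficient $\delta$. Then
$\tau(\Delta)$ is not a component of $D$. In particular,
$\Delta\ne\tau(\Delta)$ and $\Delta\ne F$. Let $f$ and $w$ be local
equations of $\Delta$ and $F$ at a point of $\Delta\cap F$. The function
$\tau^*f-f$ vanishes on $F$, whence an inclusion of ideals
$(f,\tau^*f)\subset(f,w)$. Summing the colengths over all such points
gives $\Delta\cdot\tau(\Delta)\ge\Delta\cdot F$. Therefore
\[
-K_Y\cdot\Delta=-K_Y\cdot\tau(\Delta)=D\cdot\tau(\Delta)
\ge\delta\,\Delta\cdot F\ge 2\delta\,(-K_Y\cdot\Delta),
\]
and so $\delta\le 1/2$.
\end{proof}

\begin{nota}
Let $p\colon W\to Y$ be a birational morphism from a smooth projective
surface, and let $S\subset W$ be an irreducible curve. We denote by $k_S$
the coefficient of $S$ in the relative canonical divisor $K_{W/Y}$, and
by $\ord_S(D)$ its coefficient in $p^*D$. The pair $(Y,D)$ is
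\emph{log canonical} if $\ord_S(D)\le k_S+1$ for all such $W$ and $S$.
If $p(S)$ is a point and $x,y$ are any local coordinates centered at it,
then
\begin{equation}\label{node}
\ord_S(xy)\le k_S+1,
\end{equation}
because the form $\frac{dx}{x}\wedge\frac{dy}{y}$ has at most a simple
pole along $S$.
\end{nota}

\begin{thm}[Nadel vanishing, {\cite[Theorem 9.4.8]{La}}]\label{nadel}
Let $\Theta$ be an effective $\Q$-divisor on $Y$, let $p\colon W\to Y$
be a log resolution of $(Y,\Theta)$, and let
\[
\cJ(\Theta)=p_*\cO_W\bigl(K_{W/Y}-\lfloor p^*\Theta\rfloor\bigr)
\subset\cO_Y
\]
be the multiplier ideal. If $L$ is an integral divisor such that
$L-K_Y-\Theta$ is ample, then $H^1(Y,\cJ(\Theta)\otimes\cO_Y(L))=0$.
\end{thm}

\begin{lem}\label{lc}
Let $D\qq -K_Y$ be an effective $\Q$-divisor with all coefficients at
most $1/2$. Then $(Y,D)$ is log canonical.
\end{lem}

\begin{proof}
Suppose that $\ord_S(D)>k_S+1$ for a curve $S$ on a log resolution
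$p\colon W\to Y$. The bound on the coefficients forces $p(S)$ to be a
point $P$. Put
\[
\lambda=\frac{2(k_S+1)}{\ord_S(D)}<2
\qquad\text{and}\qquad \cJ=\cJ(\lambda D).
\]
By the definition of $\cJ$, every $f\in\cJ_P$ satisfies
\begin{equation}\label{deep}
\ord_S(f)\ge 2(k_S+1)-k_S=k_S+2.
\end{equation}

Since $\lfloor\lambda D\rfloor=0$, the sheaf $\cO_Y/\cJ$ has finite
support. The divisor $-2K_Y-\lambda D\qq-(2-\lambda)K_Y$ is ample, so
Theorem \ref{nadel} applies with $L=-K_Y$. It shows that $H^0(Y,-K_Y)$
maps onto $H^0(Y,(\cO_Y/\cJ)\otimes\cO_Y(-K_Y))$. Hence
\[
\dim\cO_{Y,P}/\cJ_P\le d+1\le 3.
\]
Thus $\cJ_P$ contains a non-zero linear combination $f$ of the four
functions $1,x,y,xy$, where $x,y$ are local coordinates centered at $P$.
Such an $f$ is a unit, or a member of a system of local coordinates, or
a constant multiple of $xy$. So $\ord_S(f)\le k_S+1$ by \eqref{node},
which contradicts \eqref{deep}.
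\end{proof}

\section{$(-K)$-polar cylinders}\label{sec-cylinders}

The first lemma is a form of the Key Lemma of \cite[\S 4]{KPZ3}. It can
be read off from the coordinates on the cylinder.

\begin{lem}\label{nonlc}
Let $U\subset Y$ be a cylinder, and let $D\qq -K_Y$ be an effective
$\Q$-divisor supported in $Y\setminus U$. Then $(Y,D)$ is not log
canonical.
\end{lem}

\begin{proof}
Let $u,t$ be the coordinates on $U=Z\times\A^1\subset\A^2$. For some
$n>0$ there is a rational $n$-canonical form $\omega$ on $Y$ with
divisor $-nD$. It has neither zeros nor poles on $U$. Hence
$\omega=\varphi\cdot(du\wedge dt)^{\otimes n}$, where $\varphi$ is a
unit of $\cO(Z)[t]$ and so depends on $u$ only. It follows that $\omega$
has a pole of order $2n$ along the curve $\{t=\infty\}$ in
$\PP^1\times\PP^1\supset U$.

Let $S$ be the proper transform of this curve on a smooth projective
surface $W$ dominating both $\PP^1\times\PP^1$ and $Y$ birationally. The
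divisor of $\omega$ on $W$ is $n(K_{W/Y}-p^*D)$, where $p\colon W\to Y$
is the morphism to $Y$. Therefore $\ord_S(D)=k_S+2$.
\end{proof}

\begin{lem}\label{choice}
Let $U\subset Y$ be a $(-K_Y)$-polar cylinder. Then there is an
effective $\Q$-divisor $D\qq -K_Y$ supported in $Y\setminus U$ with all
coefficients at most $1/2$.
\end{lem}

\begin{proof}
Write $U=Y\setminus\supp(D_0)$ with $D_0\qq -K_Y$ effective. The
coefficientwise minimum $M=\min(D_0,\tau(D_0))$ is $\tau$-invariant, so
$M\qq -cK_Y$ for some $c\in\Q$ by \ref{facts}(ii). If $D_0\ne M$, then
$c<1$ because $-K_Y$ is ample. The effective divisor
\[
D=\frac{D_0-M}{1-c}\qq -K_Y
\]
has no common component with $\tau(D)$, and Lemma \ref{half} applies.

If $D_0=M$, then the reduced divisor $G=\supp(D_0)$ is
$\tau$-invariant, so $G\qq -eK_Y$ for some $e\in\Q$. Since $\Pic(U)=0$,
the components of $G$ generate $\Pic(Y)$, and there are at least $8$ of
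them. Thus $ed=-K_Y\cdot G\ge 8$, so $e\ge4$, and we take $D=G/e$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec-proof}

By Theorem \ref{crit}, the next statement gives Theorem \ref{mainthm}
for every $r\ge1$.

\begin{prop}
There is no $(-K_Y)$-polar cylinder in a del Pezzo surface $Y$ of degree
at most $2$.
\end{prop}

\begin{proof}
Given such a cylinder, choose $D$ as in Lemma \ref{choice}. The pair
$(Y,D)$ is log canonical by Lemma \ref{lc} and is not log canonical by
Lemma \ref{nonlc}, a contradiction.
\end{proof}

\begin{rem}\label{credits}
Theorem \ref{crit}, Lemma \ref{nonlc} and the count of components in
Lemma \ref{choice} are due to Kishimoto, Prokhorov and Zaidenberg
\cite{KPZ1,KPZ2,KPZ3}; see also \cite[\S 2.1]{CPPZ}. Subtracting an
anticanonical divisor and rescaling is the convexity argument of
\cite[Remark 2.1]{Ch}, \cite[Lemma 5.3]{KPZ3} and \cite[Lemma 2.2]{CPW}.
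For a $(-1)$-curve on a surface of degree $2$, the bound $\delta\le1/2$
of Lemma \ref{half} occurs in the proof of \cite[Lemma 3.5]{Ch} and in
\cite[\S 5]{KPZ3}. Lemma \ref{lc} is an instance of the method of
\cite[\S 3]{Zh}, where log canonical thresholds are bounded by comparing
the colength of a multiplier ideal with the dimension of a space of
sections.

What is added here is the removal of the whole $\tau$-invariant part of
the divisor. This bounds all the coefficients simultaneously, with no
reference to the point $P$, and so makes that method applicable. The
step relies on the involution, and our argument does not cover the cubic
surfaces treated in \cite{CPW}.
\end{rem}

\end{document}
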